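\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb,mathtools,natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\ev}{\mathrm{E}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Inference when every cluster has its own effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I construct confidence intervals for an average effect, or any other least squares estimand, from a fixed number of independent Gaussian clusters that each have their own unknown mean and their own unknown variance. Standard small-sample procedures fail here: a nominal 5\% $t$ test can reject a true null more than 24\% of the time. A one-sided bound on the relative variability of the clusters restores validity with closed-form critical values. Without any bound, I show that the smallest valid 5\% critical value of the $t$ statistic lies between 9.67 and 9.74 for every number of clusters above two, and that 13 jackknife standard errors suffice in every regression. Attaching a weight to the most influential cluster gives an interval that is valid without restrictions and asymptotically as short as the conventional one. Its length is optimal up to a constant and a logarithmic factor.
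\vskip 1em\noindent
\emph{JEL classification}: C12, C21, C23\\
\emph{Keywords}: cluster-robust inference, heterogeneous treatment effects, weak null, misspecification, jackknife
\end{abstract}

\maketitle

\section{Introduction}

A policy rarely has the same effect in every state, site, or matched pair of villages. The quantity that is reported is then an average of cluster-specific effects. With many comparable clusters this causes no difficulty. Differences in the effects inflate the usual standard error, and inference becomes conservative. With few clusters, researchers turn to methods that tolerate arbitrary differences in the \emph{variances} of cluster-level estimates. These methods assume that all estimates are centered at the same value. They therefore test that every effect is zero, which is stronger than the hypothesis that the average effect is zero.

The distinction matters. Student's test on independent normal observations is conservative if only the means differ. At conventional levels it is also conservative if only the variances differ. If both differ, its size at a nominal 5\% can exceed 24\%, and adding clusters does not help. The size of the sign-change test is at least 50\%. How to conduct informative inference on the average in this model has, to my knowledge, remained open. The obstacle is that each cluster contributes a single observation to a problem with two unknowns.

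In this paper, I solve this problem by building on an idea that \citet{hagemann2020} developed for designs with a single treated cluster. He shows that a lone normal observation can be tested if its variability relative to the other clusters is bounded from above, with no bound needed from below. His test compares a weighted version of that observation to the most extreme of the others, and the weight is calibrated over all admissible variances. With heterogeneous effects, every cluster is a lone observation. I impose the one-sided bound on each of them and obtain Student critical values with reduced degrees of freedom that hold for arbitrary means. I then remove the bound in two ways. First, I determine the unrestricted size of the $t$ test to within about half a percent at the 5\% level, and I give a critical value for the jackknife that holds in every regression. Second, I replace the bound by a weighted version of the most extreme cluster. The resulting interval is valid for every number of clusters and all means and covariances. Yet for a simple average it is asymptotically no longer than the conventional interval whenever no cluster dominates.

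The validity of the $t$ test under unequal variances and a common mean is due to \citet{bakirovszekely2006} and underlies the approach of \citet{ibragimovmueller2010, ibragimovmueller2016}. The sign-change test of \citet{canayetal2017} needs a common center of symmetry. \citet{lauli2025} compute the worst-case size of a $t$ test with one treated cluster under a generalization of Hagemann's bound, with control clusters that share a mean. The closest result for regressions is by \citet{hansen2025}, who bounds the coverage of jackknife intervals by the Cauchy distribution when the errors are normal and the mean is correctly specified. I show that nearly the same bound holds for an arbitrary mean: 12.71 becomes 13 at the 5\% level.

Results that allow for heterogeneous effects are of a different kind. The conservativeness of robust standard errors in matched pairs and misspecified fixed designs \citep{imaietal2009, abadieetal2014, gaoding2026} concerns their expectation or their limit as the number of units grows. \citet{alvarezferman2025} point out that studentized tests are not generally valid under heterogeneous effects when the number of treated units is fixed. They show that unstudentized tests such as those of \citet{conleytaber2011} and \citet{fermanpinto2019} remain valid, but these must borrow the error distribution from control units. See \citet{alvarezetal2025} for a survey. Finally, the constant 9.68 that emerges below is familiar from confidence intervals based on one observation \citep{abbottrosenblatt1962, blachmanmachol1987}. Applied to the sample average, those intervals always contain a preassigned guess and so cannot reject it.

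Section~\ref{s:normal} contains the results for normal data. Section~\ref{s:clusters} transfers them to estimates from large clusters, Section~\ref{s:num} tabulates critical values, and Section~\ref{s:conc} concludes. Auxiliary results and all proofs are in the appendix.

Throughout, $\Phi$ and $\phi$ are the standard normal distribution and density functions, $\|\cdot\|$ is the Euclidean norm, and $\leadsto$ is convergence in distribution. The $1-\alpha/2$ quantiles of the standard normal distribution and of the Student distribution with $\nu>0$ degrees of freedom are $z_\alpha$ and $t_{\nu,\alpha}$. The number $\nu$ need not be an integer.

\section{Inference with heterogeneous means and variances}\label{s:normal}

In this section, I give intervals that are valid under a bound on relative heterogeneity (Theorem~\ref{t:rho}) and without one (Theorems~\ref{t:cap}--\ref{t:adapt}). I then show that the length of the last of them is close to the best possible (Propositions~\ref{p:length} and~\ref{p:power}).

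Let $X_1,\dots,X_q$ be independent vectors with $X_k\sim N(\mu_k,\Sigma_k)$. The $\mu_k$ and $\Sigma_k$ are unknown and unrestricted, and $\Sigma_k$ may be singular. Cluster $k$ has a fixed matrix of regressors $W_k$ with $d$ columns. Stack these into $X$ and $W$, assume that $W$ has full column rank, and let $\hat\beta=(W'W)^{-1}W'X$. For a given vector $\iota$, the estimator and its estimand are
\[
\hat\delta=\iota'\hat\beta=\sum_{k=1}^q a_k'X_k,\qquad \delta=\sum_{k=1}^q a_k'\mu_k,\qquad a_k=W_k(W'W)^{-1}\iota .
\]
I do not assume that $\mu_k=W_k\beta$ for any $\beta$. Cluster $k$ contributes $U_k=a_k'(X_k-\mu_k)$ to the estimation error. I assume $V=\sum_k\var U_k>0$ and call $p_k=\var U_k/V$ the variance share of the cluster. The conventional cluster-robust standard error $S$ is given by
\[
S^2=\sum_{k=1}^q\bigl(a_k'(X_k-W_k\hat\beta)\bigr)^2 .
\]

The leading case, which I call the \emph{mean problem}, has scalar $X_k\sim N(\mu_k,\sigma_k^2)$ and $W_k=1$. Then $d=1$, $\hat\delta=\bar X$, and $\delta=\bar\mu=q^{-1}\sum_k\mu_k$. With $s^2=\sum_k(X_k-\bar X)^2/(q-1)$, the $t$ statistic is $T=\sqrt q\,|\bar X-\bar\mu|/s$.

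To see what goes wrong, fix $c>1$ and let $X_2=\dots=X_q=0$ be nonrandom. Let $X_1=Z-(1-c^{-2})$ with $Z$ standard normal. Then $T=|Z|/|Z-1+c^{-2}|$, and $T>c$ if and only if $|Z-1|<1/c$. Hence
\begin{equation}\label{eq:lower}
\sup_{\mu,\sigma}P(T>c)\geq\Phi(1+1/c)-\Phi(1-1/c)\qquad\text{for every } q\geq2 .
\end{equation}
At $c=1.96$, this exceeds $.246$. The error in the first cluster cancels its true distance from the others, so the standard error is small exactly when the estimate is wrong. Small positive $\sigma_2,\dots,\sigma_q$ come arbitrarily close to the same bound. For the sign-change test of $\bar\mu=0$, take $X_2=\dots=X_q=1$, $\mu_1=1-q$, and $\sigma_1\to\infty$. All observations are positive with probability approaching $1/2$, and the $p$-value is then at its minimum $2^{1-q}$.

Both examples need a cluster that is much noisier than the rest. Following \citet{hagemann2020}, I first limit this by a user-chosen $\varrho\geq1$:
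\begin{equation}\label{eq:rho}
\var U_k\leq\frac{\varrho^2}{q-1}\sum_{j\neq k}\var U_j\qquad\text{for all }k .
\end{equation}
In words, no cluster is more than $\varrho^2$ times as variable as the average of the others. An individual cluster can be arbitrarily precise. Equivalently, all variance shares are at most $\bar p=\varrho^2/(q-1+\varrho^2)$.

\begin{theorem}[Bounded relative heterogeneity]\label{t:rho}
Suppose \eqref{eq:rho} holds and $\nu=(q-1)/\varrho^2+1-d>0$. For all $\mu_1,\dots,\mu_q$ and all $\alpha\in(0,1)$,
\[
P\biggl(|\hat\delta-\delta|>\frac{t_{\nu,\alpha}}{\sqrt{1-d\bar p}}\,S\biggr)\leq\alpha .
\]
In the mean problem, this is the test that compares $T$ to
\begin{equation}\label{eq:cv}
t_{(q-1)/\varrho^2,\alpha}\sqrt{(q-1+\varrho^2)/q}.
\end{equation}
\end{theorem}

At $\varrho=1$, \eqref{eq:cv} is Student's critical value and the bound is attained. For fixed $\varrho$ it converges to $z_\alpha$ as $q$ grows. The number $1/\bar p$ plays the role of an effective number of clusters in the spirit of \citet{carteretal2017}, but here it yields a finite-sample guarantee.

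The critical value \eqref{eq:cv} diverges as $\varrho\to\infty$. With a single treated cluster, such divergence is unavoidable because the treated observation does not enter the standard error. Here every cluster enters it, and the next result shows that a finite critical value exists. It also shows that the configuration behind \eqref{eq:lower} is essentially the worst one.

\begin{theorem}[Size of the $t$ test]\label{t:cap}
In the mean problem with $q\geq3$, for every $c\geq5$,
\[
\Phi(1+1/c)-\Phi(1-1/c)\leq\sup_{\mu,\sigma}P(T>c)\leq\frac{2\phi(1)}{\sqrt{c^2-1}} .
\]
\end{theorem}

Both sides equal $2\phi(1)c^{-1}(1+O(c^{-2}))$ with $2\phi(1)\approx.484$, and neither depends on $q$. The smallest valid critical value at the 5\% level is between $9.67$ and $9.74$. The simple choice $c=1/(2\alpha)$ is valid for all $\alpha\leq.1$. The condition $q\geq3$ is needed because $T$ is the absolute value of a Cauchy variable when $q=2$ and the two observations are identically distributed.

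For general designs, let $\hat\delta_{-k}$ be any linear function of the data outside cluster $k$. The natural choice is the least squares estimate without that cluster, computed with a generalized inverse if necessary. Define
\[
R_k=\hat\delta-\hat\delta_{-k},\qquad J^2=\sum_{k=1}^qR_k^2,\qquad M=\max_k|R_k| .
\]
With the natural choice, $J$ is the jackknife standard error of \citet{hansen2025} and $M$ is the largest influence of a single cluster on the estimate.

\begin{theorem}[Size of the jackknife test]\label{t:jack}
For every design, all $\mu_k$ and $\Sigma_k$, and every $c\geq5$,
\[
P\bigl(|\hat\delta-\delta|>cJ\bigr)\leq\frac2\pi\artanh\frac1{\sqrt{c^2-6}} .
\]
\end{theorem}

The interval $\hat\delta\pm13J$ therefore has at least 95\% coverage in every Gaussian regression, however badly the mean is specified. Because $J^2=s^2/(q-1)$ in the mean problem, \eqref{eq:lower} shows that 13 cannot be replaced by $9.67$.

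These intervals are long even when the data show no sign of a dominant cluster. I now let the data take the place of $\varrho$. A noisy cluster is unlikely to land close to the prediction from the other clusters, so it usually makes $M$ large. Attaching a suitable weight to $M$ protects against such a cluster, and the ordinary standard error can handle everything else. Define
\begin{equation}\label{eq:H}
H_\alpha=\sqrt{z_\alpha^2S^2+w^2M^2},\qquad w=\frac{\sqrt{2(d+1)}}{\alpha}.
\end{equation}

\begin{theorem}[Validity without restrictions]\label{t:adapt}
For every design, all $\mu_k$ and $\Sigma_k$, and every $\alpha\leq.1$, we have $P(|\hat\delta-\delta|>H_\alpha)\leq\alpha$.
\end{theorem}

The standard error in \eqref{eq:H} is multiplied by the plain normal quantile. The price of validity is confined to the second term, which vanishes in relative terms whenever $M/S\to0$.

\begin{proposition}[Length]\label{p:length}
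Consider a sequence of mean problems with $q\to\infty$, leave-one-out means $\hat\delta_{-k}$, and fixed $\alpha$. Let $v=\sum_k\sigma_k^2$ and $h=\sum_k(\mu_k-\bar\mu)^2$. If
$\max_k\{\sigma_k^2\log q+(\mu_k-\bar\mu)^2\}=o(v+h)$, then
\[
\frac{H_\alpha}{z_\alpha\sqrt{v+h}/q}\to1\qquad\text{in probability.}
\]
\end{proposition}

The denominator is the limiting half-length of the conventional interval. If $h=o(v)$, it is also the half-length that would be used if all variances were known. Uniform validity thus costs nothing to first order. The second term in \eqref{eq:H} is nevertheless not an artifact of the method.

\begin{proposition}[Upper bound on power]\label{p:power}
In the mean problem, consider any test of $\bar\mu=0$ that has level $\alpha$ for all means and variances. Its power against independent $N(\Delta,1)$ observations is at most $\alpha\sqrt{e(q+q^2\Delta^2)}$.
\end{proposition}

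Power $1/2$ therefore requires $\Delta\geq1/(\sqrt{8e}\,\alpha q)$ if $q\leq1/(8e\alpha^2)$. For every $q$, it also requires $\Delta\geq\Phi^{-1}(1-\alpha)/\sqrt q$ by the Neyman--Pearson lemma. Together, for $\alpha\leq.1$, the smallest detectable effect is at least a constant multiple of
$z_\alpha/\sqrt q+1/(\alpha q)$.
On the same data, $H_\alpha$ is of order $z_\alpha/\sqrt q+\sqrt{\log q}/(\alpha q)$. The two agree up to a constant and the logarithm. The proposition also shows that, with few clusters, a restriction such as \eqref{eq:rho} is the only way to avoid a cost of order $1/\alpha$.

\section{Inference with heterogeneous cluster effects}\label{s:clusters}

In this section, I replace normality with a condition on cluster-level estimates. Suppose cluster $k$ delivers an estimate $\hat\theta_{k}$ of its own parameter $\theta_{k,n}$. Collect these in $\hat\theta_n$ and $\theta_n$. The number of clusters is fixed, and I assume that as the sample size $n$ grows,
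\begin{equation}\label{eq:conv}
\sqrt n(\hat\theta_n-\theta_n)\leadsto N\bigl(0,\diag(\sigma_1^2,\dots,\sigma_q^2)\bigr),\qquad\sigma_1,\dots,\sigma_q>0 .
\end{equation}
This is the condition of \citet{ibragimovmueller2010} without the requirement that the entries of $\theta_n$ coincide. The sequence $\theta_n$ is arbitrary. I use $\hat\theta_n$ in place of $X$, so that $\hat\delta=\sum_ka_k\hat\theta_k$ estimates $\delta_n=\sum_ka_k\theta_{k,n}$.

\begin{example}[Sites, pairs, and treated clusters]\label{ex:sites}
Let $\hat\theta_k$ be the estimated effect in site $k$, or a difference-in-differences estimate from the $k$th of several disjoint pairs of states. The average effect is then a mean problem. For an average with positive weights $\omega_k$ that sum to one, use $X_k=\sqrt{\omega_k}\hat\theta_k$ and $W_k=\sqrt{\omega_k}$. This gives
\[
\hat\delta=\sum_k\omega_k\hat\theta_k,\qquad S^2=\sum_k\omega_k^2(\hat\theta_k-\hat\delta)^2,\qquad R_k=\frac{\omega_k(\hat\theta_k-\hat\delta)}{1-\omega_k}.
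\]
If treatment is assigned to entire clusters, let $\hat\theta_k$ be the change in the average outcome and let $W_k=(1,D_k)$, where $D_k$ indicates treatment. Then $d=2$, and the coefficient on $D_k$ compares the average change among treated and untreated clusters. Neither group needs a common mean.
\end{example}

Each interval in Section~\ref{s:normal} has the form $\hat\delta\pm H(X)$ for a seminorm $H$. This makes the approximation \eqref{eq:conv} uniform in the effects.

\begin{theorem}[Large clusters]\label{t:asy}
Suppose \eqref{eq:conv} holds. Let $\hat\delta\pm H$ be an interval that has coverage $1-\alpha$ by one of Theorems~\ref{t:rho}--\ref{t:adapt} when the variances are $\sigma_1^2,\dots,\sigma_q^2$. Then
\[
\liminf_{n\to\infty}P\bigl(|\hat\delta-\delta_n|\leq H(\hat\theta_n)\bigr)\geq1-\alpha .
\]
If $\sqrt n\,(|\delta_n|-H(\theta_n))\to\infty$, the interval excludes zero with probability approaching one.
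\end{theorem}

\begin{remarks}
(i)~The term $H(\theta_n)$ vanishes if the regression is correctly specified. Otherwise, dispersion in the effects lowers power in the same way as noise.

(ii)~Theorems~\ref{t:cap}--\ref{t:adapt} hold for all covariances. By conditioning, they also hold for scale mixtures of normal errors, such as independent Student or Laplace errors with cluster-specific scales.

(iii)~Fixed effects that are nested within clusters can be partialled out first and do not count toward $d$, because $\Sigma_k$ may be singular.

(iv)~The two tails need not be equally likely when the means differ. The endpoints of an interval with coverage $1-\alpha$ should be used as one-sided bounds at level $\alpha$, not $\alpha/2$.
\end{remarks}

For an unweighted average and $\alpha\leq.1$, the procedure is as follows.

\begin{algorithm}[Test of a zero average effect]\label{a:test}
\begin{enumerate}
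\item Estimate the effect separately in each of $q\geq3$ clusters. Compute the usual $t$ statistic from the $q$ estimates.
\item Choose $\varrho$. Reject if the absolute $t$ statistic exceeds the smaller of \eqref{eq:cv} and $\max\{5,\sqrt{1+4\phi(1)^2/\alpha^2}\}$.
\item As a robustness check in the sense of \citet{hagemann2020}, report the largest $\varrho$ at which the test rejects. It is infinite if the second critical value is exceeded.
\end{enumerate}
\end{algorithm}

If $q$ is very large and no bound on $\varrho$ is credible, \eqref{eq:H} can be used instead. The choice between the two must be made before looking at the estimates.

\section{Numerical results}\label{s:num}

All numbers in this section are evaluations of the formulas above. No simulation is involved.

\begin{table}[ht]
\caption{Critical values for $T$ from Algorithm~\ref{a:test} at $\alpha=.05$, rounded up. The last column is the lower bound \eqref{eq:lower} on the size of Student's test when $\varrho$ is unrestricted.}\label{tb:cv}
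\centering
\begin{tabular}{ccccccccc}\hline
&\multicolumn{7}{c}{$\varrho^2$}&\\ \cline{2-8}
$q$&1&2&3&4&6&12&$\infty$&size of Student's test\\ \hline
13&2.18&2.54&2.99&3.54&5.07&9.74&9.74&$\geq.221$\\
25&2.07&2.23&2.40&2.59&3.05&5.17&9.74&$\geq.234$\\
49&2.02&2.09&2.17&2.25&2.43&3.08&9.74&$\geq.240$\\ \hline
\end{tabular}
\end{table}

Table~\ref{tb:cv} shows that moderate heterogeneity is cheap. With 49 clusters, allowing each to be four times as variable as the average of the others raises the critical value from $2.02$ to $2.25$. With 25 clusters, a $t$ statistic of $2.6$ survives $\varrho^2=4$ but not $\varrho^2=6$. The bound on the size of Student's test, in contrast, gets worse as clusters are added.

\begin{table}[ht]
\caption{Critical values without restrictions on means and variances.}\label{tb:cap}
\centering
\begin{tabular}{lccc}\hline
&$\alpha=.10$&$\alpha=.05$&$\alpha=.01$\\ \hline
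$t$ statistic, too small by \eqref{eq:lower}&4.83&9.67&48.39\\
$t$ statistic, valid by Theorem~\ref{t:cap}&5.00&9.74&48.41\\
Jackknife, valid by Theorem~\ref{t:jack}&6.87&13.00&63.72\\
Jackknife, correct mean \citep{hansen2025}&6.32&12.71&63.66\\ \hline
\end{tabular}
\end{table}

Table~\ref{tb:cap} shows that there is almost no room left for the $t$ statistic, and that arbitrary misspecification adds little to the known bound for the jackknife. I do not claim that the jackknife constants or the weight in \eqref{eq:H} are the smallest possible.

\section{Conclusion}\label{s:conc}

Valid inference on an average effect is possible with a fixed number of clusters even if every cluster has its own mean and its own variance. Existing small-sample tests do not deliver it because one noisy cluster can hide its distance from the others. Bounding the relative variability of each cluster from above solves this problem with simple critical values. Without such a bound, a 5\% test needs about ten conventional standard errors. Weighting the most influential cluster removes this cost when the clusters are numerous, and no valid test can remove it when they are few.

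\appendix
\section{Proofs}

In the proofs of Theorems~\ref{t:rho}--\ref{t:adapt}, I rescale the data so that $V=1$. Then $U=\hat\delta-\delta=\sum_kU_k$ is standard normal and $\var U_k=p_k$. Let $\Lambda=\diag(\sqrt{p_1},\dots,\sqrt{p_q})$ and $G(y)=2\Phi(-\sqrt y)$.

I use two classical facts. The inequality of \citet{anderson1955} gives $P(\|\xi+b\|<t)\leq P(\|\xi\|<t)$ for every centered normal vector $\xi$ and constant $b$. The formula of \citet{craig1991} is
\begin{equation}\label{eq:craig}
G(y)=\frac2\pi\int_0^{\pi/2}\exp\Bigl(-\frac{y}{2\sin^2\vartheta}\Bigr)d\vartheta .
\end{equation}
It shows that $G$ is convex, $G''$ is decreasing, and $G(y+y')\leq G(y)e^{-y'/2}$ for $y,y'\geq0$. If $\xi\sim N(0,\Gamma)$, it also gives
\begin{equation}\label{eq:det}
\ev G(c^2\|\xi\|^2)=\frac2\pi\int_0^{\pi/2}\det\Bigl(I+\frac{c^2\Gamma}{\sin^2\vartheta}\Bigr)^{-1/2}d\vartheta .
\end{equation}

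The first lemma removes the means. It is effective when no cluster dominates.

\begin{lemma}\label{l:cond}
Let $Y$ consist of $m$ linear functions of $X$ that include the entries of $\hat\beta$. Let $\xi_k=U_k-\ev(U_k\mid Y)$. Then $\xi=(\xi_1,\dots,\xi_q)'$ is independent of $Y$, and $P(S<t\mid Y)\leq P(\|\xi\|<t)$ for all $t$. If $\max_kp_k\leq\bar p<1/m$ and $\nu=1/\bar p-m$, then for all $c>0$,
\[
\ev G(c^2\|\xi\|^2)\leq\ev G(c^2\bar p\,\chi^2_\nu).
\]
\end{lemma}

\begin{proof}
Independence follows from joint normality. We have $a_k'(X_k-W_k\hat\beta)=U_k+a_k'(\mu_k-W_k\hat\beta)$, which is $\xi_k$ plus a function of $Y$. Anderson's inequality gives the first bound.

Write $U_k=\sqrt{p_k}Z_k$, where $Z$ is a standard normal vector and $Z_k$ is independent of the data if $p_k=0$. The covariance matrix $K$ of $\ev(Z\mid Y)$ has rank at most $m$ and eigenvalues in $[0,1]$. Hence $\Gamma=\cov\xi=\Lambda(I-K)\Lambda$ has eigenvalues in $[0,\bar p]$, and
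\[
\tr\Gamma\geq1-\bar p\tr K\geq1-m\bar p=\nu\bar p .
\]
By concavity, $\log(1+x\gamma)\geq(\gamma/\bar p)\log(1+x\bar p)$ for $\gamma\in[0,\bar p]$ and $x\geq0$. Therefore
\[
\det(I+x\Gamma)^{-1/2}\leq(1+x\bar p)^{-\nu/2}=\ev\exp(-x\bar p\chi^2_\nu/2).
\]
Apply this in \eqref{eq:det} and use \eqref{eq:craig}.
\end{proof}

The next two lemmas deal with a dominant cluster.

\begin{lemma}\label{l:pair}
Let $(U,R)$ be jointly normal with $U\sim N(0,1)$, $\var R=\zeta^2$, and arbitrary $\ev R$. If $c\zeta>1$, then $P(|U|>c|R|)\leq(2/\pi)\artanh(1/(c\zeta))$.
\end{lemma}

\begin{proof}
Let $Z$ be standard normal. I first show that for $x\in\mathbb R$, $|r|<1$, and $\bar r=\sqrt{1-r^2}$,
\begin{equation}\label{eq:J}
\phi(x)\,\ev|rx+\bar rZ|\leq1/\pi .
\end{equation}
The function $y\mapsto\ev|y+\bar rZ|$ is even, equals $\bar r\sqrt{2/\pi}$ at zero, and has second derivative at most $\sqrt{2/\pi}/\bar r$. If $r^2\leq\bar r$, it follows that
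\[
\ev|rx+\bar rZ|\leq\sqrt{2/\pi}\,(1+x^2/2)\leq\sqrt{2/\pi}\,e^{x^2/2},
\]
which is \eqref{eq:J}. If $r^2>\bar r$, then $|r|>.78$. Since $|u|\phi(u)\leq\phi(1)$, the left side of \eqref{eq:J} is
\[
\int|u|\phi(u)\,\phi\Bigl(\frac{x-ru}{\bar r}\Bigr)\frac{du}{\bar r}\leq\frac{\phi(1)}{|r|}<\frac1\pi .
\]

Now take $\zeta=1$ without loss of generality. The event is open, so by the portmanteau lemma it suffices to treat $\gamma=\cov(U,R)\in(-1,1)$. The variable $N_t=R-tU$ has variance $\tau_t^2=1-2\gamma t+t^2$. The density of $R/U$ at $t$ equals the density of $N_t$ at zero times $\ev(|U|\mid N_t=0)$. This is $1/\tau_t$ times the left side of \eqref{eq:J}, with $x=-\ev N_t/\tau_t$ and $r$ the correlation of $U$ and $N_t$. For $0\leq t<1$, the sum $1/\tau_t+1/\tau_{-t}$ is convex in $\gamma$ and so at most its value $2/(1-t^2)$ at $\gamma=\pm1$. Integrate over $0\leq t\leq1/c$.
\end{proof}

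\begin{lemma}\label{l:tilt}
Let $Z$ be a standard normal vector, $\|\ell\|\leq1$, and $Q=(\ell'Z)^2-\|BZ+b\|^2$. Suppose $D=\det(I-\ell\ell'+B'B)>0$. Then $P(Q>0)\leq D^{-1/2}$ for all $b$. If $\lambda=\|Bu\|^2-(\ell'u)^2>0$ for a unit vector $u$, then also
\[
P(Q>0)\leq2\phi(1)\sqrt{(1+1/\lambda)/D}.
\]
\end{lemma}

\begin{proof}
The quadratic function $z\mapsto\|z\|^2-(\ell'z)^2+\|Bz+b\|^2$ is nonnegative, and its quadratic part has determinant $D$. Completing the square gives $\ev e^{Q/2}\leq D^{-1/2}$, which proves the first claim.

For the second, condition on the part of $Z$ orthogonal to $u$. Then $Q$ is a quadratic function of $u'Z$ with leading coefficient $-\lambda$. Tilt the conditional distribution of $u'Z$ by $e^{Q/2}$. Under the tilted law, $u'Z$ is normal with variance $1/(1+\lambda)$. Put $\eta=\lambda/(1+\lambda)$. Unless $Q\leq0$ identically, we can write $Q=\eta(h^2-N^2)$, where $h>0$ and $N\sim N(m,1)$ under the tilted law for some $m$. The conditional probability of $Q>0$ is the conditional expectation of $e^{Q/2}$ times
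\[
I_\eta=\int_{-h}^he^{-\eta(h^2-t^2)/2}\phi(t-m)\,dt .
\]
It remains to show $I_\eta\leq2\phi(1)/\sqrt\eta$ for all $h$ and $m$. Because $\eta\leq1$ and $\sinh(x)/x\leq e^{x^2/6}$,
\begin{equation}\label{eq:I}
I_\eta\leq e^{-\eta h^2/2}\phi(m)\frac{2\sinh(hm)}{m}\leq2he^{-\eta h^2/2}\phi(m)e^{h^2m^2/6}.
\end{equation}
If $h^2\leq3$, this is at most $2he^{-\eta h^2/2}\phi(0)\leq2\phi(1)/\sqrt\eta$.

Now let $h^2>3$ and consider $I_1$. If $|m|\geq1$, the first bound in \eqref{eq:I} gives $I_1\leq\phi(h-|m|)/|m|\leq\phi(0)$. If $|m|<1$, the second gives
\[
I_1\leq2h\phi(0)e^{-h^2/3-1/2}\leq2\sqrt3e^{-3/2}\phi(0)<\phi(0).
\]
By Jensen's inequality, $I_\eta\leq I_1^\eta\leq(2\pi)^{-\eta/2}\leq(e\eta\log2\pi)^{-1/2}$. This is less than $2\phi(1)/\sqrt\eta=(e\eta\pi/2)^{-1/2}$ because $\log2\pi>\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rho}]
Apply Lemma~\ref{l:cond} with $Y=\hat\beta$ and $m=d$, and note that $1/\bar p-d=\nu$. Since $U$ is a function of $Y$,
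\[
P(|U|>cS)\leq P(U^2>c^2\|\xi\|^2)=\ev G(c^2\|\xi\|^2)\leq\ev G(c^2\bar p\chi^2_\nu).
\]
The right side is the probability that a Student variable with $\nu$ degrees of freedom exceeds $c\sqrt{\nu\bar p}=c\sqrt{1-d\bar p}$ in absolute value. In the mean problem, $S^2=(q-1)s^2/q^2$ and $1-\bar p=(q-1)/(q-1+\varrho^2)$, which gives \eqref{eq:cv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cap}]
The lower bound is \eqref{eq:lower}. For the upper bound, put $\kappa=q/(q-1)\leq3/2$ and $\tau=\kappa c^2$, so that $T>c$ means $U^2>\tau S^2$. Let $p_1$ be the largest share. Let $e_j$ be the $j$th elementary symmetric polynomial in $p_1,\dots,p_q$, with $e_0=e_1=1$ and $e_{q+1}=0$. I use the identity
\[
\sum_kp_k\prod_{i\neq k}(1+xp_i)=\sum_{j\geq0}(j+1)e_{j+1}x^j .
\]
The number $y=2\kappa e_2=\kappa(1-\sum_kp_k^2)\in[0,1]$ measures how evenly the variance is spread.

\emph{Case 1: $c^2(1-y)\geq5$.} Write $U_k=\sqrt{p_k}Z_k$. Then $U^2-\tau S^2$ has the form in Lemma~\ref{l:tilt} with $\ell_k=\sqrt{p_k}$ and $B'B=\tau(\Lambda^2-\ell\ell'/q)$. The first coordinate vector gives $\lambda=p_1(c^2-1)$. By the matrix determinant lemma,
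\begin{align*}
D&=\prod_k(1+\tau p_k)-\Bigl(1+\frac\tau q\Bigr)\sum_kp_k\prod_{i\neq k}(1+\tau p_i)\\
&=\sum_{j=1}^q\tau^j\Bigl(\Bigl(1-\frac jq\Bigr)e_j-(j+1)e_{j+1}\Bigr).
\end{align*}
Newton's inequalities \citep{hardyetal1952} state that $E_j=e_j/\binom qj$ is log-concave in $j$. Hence $E_{j+1}E_1\leq E_jE_2$ for $j\geq1$, that is, $(j+1)e_{j+1}\leq y(1-j/q)e_j$. All terms in $D$ are therefore nonnegative, and the first two give
\[
D\geq(1-y)c^2\Bigl(1+\frac{q-2}{q-1}\,\frac{c^2y}2\Bigr)\geq(1-y)c^2\Bigl(1+\frac{c^2y}4\Bigr)\geq c^2+\frac{c^2y}4 .
\]
Also $p_1\geq\sum_kp_k^2\geq1-y$, so that $1/p_1-1\leq y/(1-y)\leq c^2y/5$. It follows that
\[
D\geq c^2-1+1/p_1=(c^2-1)(1+1/\lambda),
\]
and Lemma~\ref{l:tilt} gives the bound.

\emph{Case 2: $c^2(1-y)<5$.} Now $y>4/5$. Apply Lemma~\ref{l:cond} with $Y=\bar X$. Here $\Gamma=\Lambda^2-pp'$ with $p=(p_1,\dots,p_q)'$, and for $x\geq0$,
\[
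\det(I+x\tau\Gamma)=\sum_kp_k\prod_{i\neq k}(1+x\tau p_i)\geq2e_2\tau x+3e_3\tau^2x^2 .
\]
We have $2e_2\tau=yc^2\geq.8c^2$. Let $m_j=\sum_kp_k^j$. The Cauchy--Schwarz inequality gives $m_3\geq m_2^2$, so $6e_3=1-3m_2+2m_3\geq(1-m_2)(1-2m_2)$. With $1-m_2=y/\kappa$, this yields
\[
3e_3\tau^2\geq y(2y-\kappa)c^4/2\geq.04c^4\geq c^2 .
\]
The function $t\mapsto t/\sqrt{1+.8t}$ is concave and $\sin^2\vartheta$ averages to $1/2$. By \eqref{eq:det} and Jensen's inequality,
\[
P(T>c)\leq\frac2{\pi c}\int_0^{\pi/2}\frac{\sin^2\vartheta}{\sqrt{1+.8\sin^2\vartheta}}\,d\vartheta\leq\frac1{2c\sqrt{1.4}}<\frac{2\phi(1)}c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:jack}]
Each $R_k$ is the sum of $U_k$, a constant, and a linear function of the other clusters. Hence $\var R_k\geq p_k$. The eigenvalues $g_1\geq g_2\geq\cdots$ of the covariance matrix of $c(R_1,\dots,R_q)'$ therefore sum to at least $c^2$.

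If $g_1\geq c^2-6$, bound $J$ from below by the absolute value of the first principal component of $(R_1,\dots,R_q)$ and apply Lemma~\ref{l:pair}.

Otherwise, write $U=\ell'Z$ and $c(R_1,\dots,R_q)'=BZ+b$ for a standard normal vector $Z$. Apply Lemma~\ref{l:tilt} with $\ell$, $B$, and $b$ divided by $\sqrt2$. The matrix determinant lemma gives $D\geq\frac12\prod_j(1+g_j/2)$, and the leading right singular vector of $B$ gives $\lambda\geq(g_1-1)/2$.

Suppose $g_1\geq4$. Decrease the $g_j$ in the product until they sum to $c^2$. The concave function $\sum_j\log(1+g_j/2)$ is minimized over $\{0\leq g_j\leq c^2-6,\ \sum_jg_j=c^2\}$ at a vertex, that is, at a permutation of $(c^2-6,6,0,\dots,0)$. Hence $D\geq c^2-4$. Since $\lambda\geq3/2$, the probability is at most
\[
\frac{2\phi(1)\sqrt{5/3}}{\sqrt{c^2-4}}<\frac{2}{\pi\sqrt{c^2-4}} .
\]
Suppose $g_1<4$. Then $1+g_j/2\geq3^{g_j/4}$ for all $j$, so $D\geq3^{c^2/4}/2\geq4c^2$ and the probability is at most $1/(2c)$. Both bounds are below the one claimed.
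\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:adapt}]
Label the clusters so that $p=p_1$ is the largest share. Let $\zeta^2=\var R_1\geq p$ and $z=z_\alpha$. Since $M\geq|R_1|$, it suffices to bound
\[
P^*=P(U^2>z^2S^2+w^2R_1^2).
\]
If $w\zeta\geq\coth(\pi\alpha/2)$, then $P^*\leq\alpha$ by Lemma~\ref{l:pair}. Assume the opposite. The function $\alpha\coth(\pi\alpha/2)$ is increasing and below $.65$ at $\alpha=.1$. Therefore $\zeta<.65/\sqrt{2(d+1)}$, which implies
\begin{equation}\label{eq:small}
\zeta\leq1/3\qquad\text{and}\qquad\eta\coloneqq(d+1)p\leq1/4 .
\end{equation}

Apply Lemma~\ref{l:cond} with $Y=(\hat\beta,R_1)$ and $m=d+1$. It gives $P^*\leq P(U^2>z^2\|\xi\|^2+w^2R_1^2)$ with $\xi$ independent of $(U,R_1)$. Given $(U,\xi)$, the variable $R_1$ is normal with variance $v_1=\var(R_1-\gamma U)$, where $\gamma=\cov(R_1,U)$ satisfies $|\gamma|\leq\zeta$. Because $R_1-\gamma U$ is $(1-\gamma)U_1$ plus a function of the other clusters,
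\[
v_1\geq(1-\gamma)^2p\geq4p/9 .
\]
Let $Z$ be standard normal and independent of $\xi$. Anderson's inequality for $R_1$, the bound $G(y+y')\leq G(y)e^{-y'/2}$, and Lemma~\ref{l:cond} with $\bar p=p$ now give
\begin{equation}\label{eq:prod}
P^*\leq\ev G(z^2\|\xi\|^2+w^2v_1Z^2)\leq\frac{\ev G(z^2N)}{\sqrt{1+w^2v_1}},\qquad N=p\chi^2_{1/p-d-1}.
\end{equation}
Here $\ev(1-N)=\eta$ and $\var N\leq2p\leq\eta$.

Let $g(y)=G(z^2y)$ and $A=-g'(1)$. Then $g(1)=\alpha$, $g(0)=1$, and $0\leq A\leq1-\alpha$ by convexity. The ratio
\[
\frac{g(y)-\alpha-A(1-y)}{(1-y)^2}=\int_0^1(1-t)\,g''\bigl(1+t(y-1)\bigr)\,dt
\]
is decreasing in $y$, so it is at most its value $1-\alpha-A$ at $y=0$. Consequently,
\[
\ev g(N)\leq\alpha+A\eta+(1-\alpha-A)(\eta+\eta^2)\leq\alpha+\eta+\eta^2 .
\]
By \eqref{eq:small} and $\alpha\leq.1$,
\[
(\alpha+\eta+\eta^2)^2-\alpha^2=\eta\bigl(2\alpha(1+\eta)+\eta(1+\eta)^2\bigr)\leq.65\eta\leq\tfrac89\eta\leq\alpha^2w^2v_1 .
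\]
Hence the right side of \eqref{eq:prod} is at most $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:length}]
The quadratic form $q^2S^2=\sum_k(X_k-\bar X)^2$ has mean $h+(1-1/q)v$ and variance at most $(2v+4h)\max_k\sigma_k^2=o((v+h)^2)$. Hence $q^2S^2/(v+h)\to1$ in probability. Next, $R_k=(X_k-\bar X)/(q-1)$, so
\[
(q-1)M\leq\max_k|\mu_k-\bar\mu|+2\max_k|X_k-\mu_k| .
\]
The last maximum has expectation at most $\sqrt{2\log2q}\,\max_k\sigma_k$. Thus $qM/\sqrt{v+h}\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:power}]
Fix $x_2,\dots,x_q$ and let $L=\Delta+\sum_{k\geq2}x_k$. Consider the distribution under which $X_k=x_k$ for $k\geq2$ and $X_1\sim N(\Delta-L,1+L^2)$. It satisfies the null hypothesis. The ratio of the $N(\Delta,1)$ density to the $N(\Delta-L,1+L^2)$ density is at most $\sqrt{e(1+L^2)}$. Under the alternative, the conditional rejection probability given $X_k=x_k$ for $k\geq2$ is therefore at most $\alpha\sqrt{e(1+L^2)}$. Now integrate, and use Jensen's inequality and $\ev L^2=q^2\Delta^2+q-1$.
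\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asy}]
Let $E_n=\sqrt n(\hat\theta_n-\theta_n)$ and $a=(a_1,\dots,a_q)'$. Because $H$ is a seminorm, the interval misses $\delta_n$ if and only if $E_n$ lies in one of the two disjoint convex sets
\[
\{x:\pm a'x>H(x+\sqrt n\theta_n)\}.
\]
Weak convergence to a distribution with a Lebesgue density is uniform over convex sets \citep[Theorem 4.2]{rangarao1962}. The probability of a miss therefore differs by $o(1)$ from the same probability for normal data with mean $\sqrt n\theta_n$ and variances $\sigma_k^2$. The latter is at most $\alpha$ for every $n$. For the second claim, the triangle inequality gives
\[
\sqrt n\bigl(|\hat\delta|-H(\hat\theta_n)\bigr)\geq\sqrt n\bigl(|\delta_n|-H(\theta_n)\bigr)-|a'E_n|-H(E_n),
\]
and the last two terms are bounded in probability.
\end{proof}

\end{document}
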